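# The Kosterlitz–Thouless temperature of layered magnets with a weak easy-plane anisotropy: calculation of the universal constants

Claude

*Autonomous unpublished manuscript*

**Abstract.** The two-loop renormalization group (RG) formulas for the Kosterlitz–Thouless temperature and the correlation length of a nearly isotropic two-dimensional magnet contain two constants, $C$ and $A$, which have so far been fitted. They are calculated for the $N$-component easy-plane magnet in two opposite limits. For $N\to2$ the Bethe ansatz gives the RG flow at arbitrary coupling, and the vortex fugacity is generated by the flow itself. This yields $C=\ln(2e/\pi)+3\pi\sqrt{(N-2)/32}+\dots$. For $N\to\infty$ one obtains $C=2\ln(\xi_\mu/\pi)-1=1.87$, where $\xi_\mu$ is the known critical constant of the dilute Bose gas. The amplitude $A$ is also found in both limits. Interpolation to $N=3$ gives the estimates $C\simeq1.5$ and $A\simeq8.3$. The resulting transition temperatures agree with published quantum Monte Carlo data without adjustable parameters.

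---

Many layered magnets are close to the two-dimensional (2D) Heisenberg limit, so that their transition temperatures are set by a small anisotropy. In the easy-plane case an isolated layer undergoes the Kosterlitz–Thouless (KT) transition [1]. Let $t=T/2\pi\rho_s$, where $\rho_s$ is the ground-state spin stiffness, and let $r^{-1/2}$ be the anisotropy length. Hikami and Tsuneto [2] found $1/t_{KT}\simeq\ln(1/\sqrt r)$. Irkhin and Katanin [3] included the two-loop corrections and obtained

$$\frac1{t_{KT}}=\ln\frac{\mu_0}{\sqrt r}+2\ln\frac1{t_{KT}}+C,\qquad \ln\xi\simeq\frac{A}{2\sqrt{t_{KT}^{-1}-t^{-1}}},\tag{1}$$

where $\mu_0$ is a cutoff and $\xi$ is the correlation length just above the transition. (In Ref. [3], $r$ is denoted by $1-\eta$, and the additive constant is $C-2\ln2$.)

The constants $C$ and $A$ depend on all higher loops and on the vortex fugacity at the crossover from Heisenberg to $XY$ behavior. In Ref. [3] these effects were collected in an unknown function, and the values $C\simeq0.9$, $A\simeq3.5$ were fitted to K$_2$CuF$_4$. Since $1/t_{KT}$ is only 5–10 in practice, $C$ has a large effect on $T_{KT}$. Later scaling analyses [4,5], including that of the $N$-component model, left the constant undetermined. Simulations give $T_{KT}$ for particular Hamiltonians [6,7]. Recent rigorous work [8] concerns the existence and stability of the phases and does not reach this accuracy.

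The aim of the present paper is to calculate $C$ and $A$. We use the number of spin components $N$ as a parameter and obtain asymptotically exact results for $N\to2$ and $N\to\infty$. The derivations are field-theoretical rather than mathematically rigorous. In particular, following Cardy and Hamber [9], we take the RG functions to be analytic in $N$. The values at $N=3$ are then estimated by interpolation.

We consider the square-lattice model

$$H=-J\sum_{\langle ij\rangle}\left(S_i^xS_j^x+S_i^yS_j^y+\eta S_i^zS_j^z\right),\qquad 0<1-\eta\ll1 .$$

Its static long-distance properties are described by the $N=3$ case of the action

$$\mathcal S=\frac1{4\pi t}\int d^2x\left[(\nabla\mathbf n)^2+r\,\mathbf n_\perp^2\right],\qquad \mathbf n^2=1,\tag{2}$$

where $\mathbf n_\perp=(n_3,\dots,n_N)$ has $\epsilon=N-2$ components. For the classical magnet and the quantum ferromagnet (FM), $r=4(1-\eta)$. For the quantum antiferromagnet (AF), $r=\Delta^2/c^2$, where $\Delta$ is the out-of-plane gap and $c$ is the spin-wave velocity at $T=0$.

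We understand $t$ and $r$ as $\overline{\rm MS}$ couplings at the scale $\mu=\mu_0e^{-l}$. They obey [10]

$$\frac{dt}{dl}=\epsilon t^2\left[1+t+\left(1+\frac\epsilon4\right)t^2+\left(\frac{1-3\zeta(3)}2+O(\epsilon)\right)t^3+\dots\right],\qquad \frac d{dl}\ln\frac r{\mu^2t}=2-Nt+O(t^3).\tag{3}$$

Hence dimensionless observables depend only on the RG invariant

$$L=\frac1t+2\ln t-\epsilon\ln\frac\mu{\sqrt r}-\left(1+\frac\epsilon4\right)t+O(t^2).\tag{4}$$

Let $K=\pi\rho_R/T$, where $\rho_R$ is the fully renormalized in-plane stiffness, so that $K=2$ at the transition. We define $C(N)$ and $s(N)$ by

$$(K-2)^2\simeq s\,(L-C),\qquad L\to C+0.\tag{5}$$

Above the transition the KT equations then give $\ln\xi\simeq\pi/\sqrt{s(C-L)}$. For $N=3$ and small $t$ this reproduces (1), with $A=2\pi/\sqrt s$.

We shall need the function $L(K)$ at large $K$. Write $n_1+in_2=(1-\mathbf n_\perp^2)^{1/2}e^{i\varphi+i\mathbf Q\cdot\mathbf x}$. The twist $\mathbf Q$ replaces $r$ by $r-Q^2$ and produces the vertex $\mathbf n_\perp^2\,\mathbf Q\cdot\nabla\varphi$. To two loops in $d$ dimensions, the $Q^2$ term of the free energy gives

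$$2K=\frac1{\tilde t}-\epsilon G+\epsilon\tilde t\left(d-1-\frac2d\right)G^2,\qquad G=2\pi\int\frac{d^dq}{(2\pi)^d}\frac1{q^2+\tilde r}.$$

Here $d-1$ comes from the vertex $(\mathbf n_\perp\cdot\nabla\mathbf n_\perp)^2$, and $-2/d$ from the exchange of $\varphi$. At $\mu=1$ the bare couplings are $1/\tilde t=1/t+\epsilon(1+t/2)/(2-d)$ and $\tilde r=r[1+2t/(2-d)]$. The poles cancel, and

$$2K=\frac1t-\epsilon\ln\frac\mu{\sqrt r}-\epsilon t\left(\ln\frac{\mu^2}r+\frac14\right)+O(t^2).\tag{6}$$

Putting $\mu^2=r$ in (4) and (6), we find

$$L=2K-2\ln2K-\frac1{2K}+O(K^{-2}).\tag{7}$$

All three terms are independent of $N$.

The one-loop part of (6) fixes $\mu_0$. In the quantum cases we replace $r$ by $r-Q^2$ in the thermal free energy of magnons, whose spectrum is $c(q^2+r)^{1/2}$ for the AF and $JSq(q^2+r)^{1/2}$ for the FM. On the classical lattice $\rho_R/\rho_s=1-\langle n_3^2\rangle-\frac12\langle(\varphi_i-\varphi_j)^2\rangle$, the two averages being $\frac t2\ln(32/r)$ and $\pi t$. This gives

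$$\mu_0=\begin{cases}T/c&\text{quantum AF},\\ \sqrt{T/JS}&\text{quantum FM},\\ \sqrt{32}\,e^{\pi/2}&\text{classical magnet}.\end{cases}\tag{8}$$

The known lattice factor $e^{\pi/2}$ [11], absent in Ref. [3], is needed for $C$ to be the same in all three cases.

We now turn to small $\epsilon$. At $N=2$ there is a line of fixed points labelled by $K\ge2$. At small $\epsilon$ the running stiffness of the isotropic model drifts along this line at a rate $O(\epsilon)$. To leading order this rate is scheme independent, since a change of scheme alters $K$ by $O(\epsilon)$. Any perturbation which makes $\mathbf n_\perp$ massive stops the drift within an interval of $l$ of order unity, during which $K$ again changes only by $O(\epsilon)$.

The drift can therefore be found with any convenient perturbation. We regard one coordinate as imaginary time and introduce a chemical potential $h$ for the charge of in-plane rotations. It gives $\mathbf n_\perp$ the mass $h$, is not renormalized, and preserves integrability.

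The Bethe-ansatz ground state is a Fermi sea of rapidities $|\theta|<B$. Its stiffness is $K=Z^2(B)$, where the dressed charge satisfies [12,13]

$$\int_{-B}^BW(\theta-\theta')Z(\theta')\,d\theta'=1,\qquad \hat W(\omega)=\frac{1-e^{-2\pi|\omega|/\epsilon}}{1+e^{-\pi|\omega|}}.\tag{9}$$

The derivative $d\ln h/dB$ equals the sound velocity, which tends to the free-field value 1 as $\epsilon\to0$ at fixed $K>2$.

Put $b=\epsilon B$. At fixed $b$ the leading contribution to $\int Z\,d\theta$ comes from $\omega\sim\epsilon$, where the denominator in (9) equals 2. Thus $\int Z\,d\theta=(2/\epsilon)\int z\,d\theta$, with $z$ the solution of the Love (Lieb–Liniger) equation [14]

$$\int_{-b}^bw(\theta-\theta')z(\theta')\,d\theta'=1,\qquad w(\theta)=\delta(\theta)-\frac2{\theta^2+4\pi^2}.\tag{10}$$

For equations of this type $d(\int Z\,d\theta)/dB=2Z^2(B)$, and similarly for $z$. Denoting the boundary value of $z$ by $z_b$, we obtain the flow at arbitrary coupling:

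$$K=2z_b^2,\qquad db=-\epsilon\,dl.\tag{11}$$

At small $b$ the Lorentzian in (10) can be replaced by a constant. At large $b$ Kirchhoff's formula for the disc capacitor [14] gives $\int z\,d\theta=b^2/4+(b/2)(\ln8b-1)+\dots$. Therefore

$$K=\frac2{(1-b/\pi^2)^2}+O(b^3)\quad(b\to0),\qquad 2K=b+\ln8b+o(1)\quad(b\to\infty).\tag{12}$$

In particular, the KT value $K=2$ is reached at $b=0$.

The result (11) can be checked against perturbation theory. With $v^{-2}=4\int z\,d\theta$, the weak-coupling series of the Lieb–Liniger gas [15] reads $(2K)^{-2}=v^2[1-2v+(4-3\zeta(3))v^3+\dots]$. Using $dv^{-2}/db=4K$ and $t=1/2K$, we get

$$\frac{d(2K)}{db}=1+t+t^2+\frac{1-3\zeta(3)}2\,t^3+\dots,$$

which agrees with (3) through four loops.

The anisotropy in (2) is, up to a constant, a component of the traceless tensor $n_an_b-\delta_{ab}/N$. At $N=2$ this tensor has the dimension $1/K$ of $e^{2i\varphi}$. The drift stops at the scale $l_*$ where the anisotropy has grown to order unity, so that $\ln r+\int^{l_*}(2-1/K)\,dl$ is fixed. At given $t$ and $\mu$, Eq. (4) yields

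$$dL=\frac\epsilon2\,d\ln r=-\epsilon\left(1-\frac1{2K}\right)dl_*.\tag{13}$$

Together with (11) this gives

$$L=C(2)+b-\frac14\int_0^b\frac{db'}{z_{b'}^2}.\tag{14}$$

To find $C(2)$ we need the constant in the large-$b$ behavior of this integral. Let $\Psi$ be the even function with $\Psi''=w$ and $\Psi(0)=0$:

$$\Psi(\theta)=\frac\theta\pi\arctan\frac{2\pi}\theta+\ln\left(1+\frac{\theta^2}{4\pi^2}\right)\ \longrightarrow\ 2\ln\frac{e|\theta|}{2\pi}\quad(|\theta|\to\infty).$$

Let $V(b)$ be the maximum of $\iint\Psi(\theta-\theta')f(\theta)f(\theta')$ over charge distributions $f$ on $[-b,b]$ with total charge 1. Write $f=\delta(\theta)-\chi'$, with $\chi=0$ outside the interval. The functional becomes $2\int\Psi'\chi-\iint\chi w\chi$. Its maximizer is odd and obeys $w*\chi=\Psi'$ on the interval, and $dV/db=2\chi^2(b)$.

We differentiate $w*\chi=\Psi'$ with respect to $\theta$ and integrate over $(-b,b)$ with the weight $z$. By (10), the right-hand side gives 1. On the left, the interior part of $\chi'$ gives $2\chi(b)$, and the jumps at $\pm b$ give $-2\chi(b)(1-z_b)$. Hence $2\chi(b)z_b=1$, a relation of the kind familiar from Krein's theory of such equations [16]. The integral in (14) therefore equals $2V(b)$.

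At large $b$ the kernel $\Psi$ is logarithmic, and the logarithmic capacity of the interval is $b/2$. Thus

$$\int_0^b\frac{db'}{z_{b'}^2}=4\ln\frac{eb}{4\pi}+o(1).$$

On the other hand, (7) and (12) give $L=b-\ln b+\ln8+o(1)$. Comparison with (14) yields

$$C(2)=\ln\frac{2e}\pi=0.548.\tag{15}$$

Vortices become important at $K-2\sim\sqrt\epsilon$. At $N=K=2$ there are two marginal singlet couplings: the stiffness variable $x$, defined by $K=4/(2-x)$ on the fixed line, and the vortex fugacity $y$. We count $x,y\sim\sqrt\epsilon$ and use the known cubic terms of the KT equations [17]. Through order $\epsilon^{3/2}$ the most general flow is

$$\frac{dx}{d\sigma}=-y^2-E_1(1+a_1x),\qquad \frac{dy}{d\sigma}=-xy+E_2(1+a_2x),\qquad d\sigma=\frac{dl}{1-x/2},\tag{16}$$

where $E_{1,2}\propto\epsilon$. The terms $\epsilon y$ have been removed from both equations by $O(\epsilon)$ shifts of $x$ and $y$. The equations of Ref. [9] contain only $E_1$. The source $E_2$ is also allowed, because the winding number, which enforces the symmetry $y\to-y$, exists only at $N=2$.

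We fix the coefficients from exact exponents, as was done for the Potts model in Ref. [18]. For $N=2\cos\pi p<2$ the $O(N)$ loop gas has a dilute ($p>0$) and a dense ($p<0$) fixed point. The RG eigenvalues of the thermal and loop-crossing perturbations are [19]

$$\lambda_T=\frac{4p}{1+p},\qquad \lambda_\times=-2p+\frac{p^2}{2(1+p)}.\tag{17}$$

To leading order the stability matrix of (16) has trace $-x$ and determinant $-2y^2$. Then (17) requires $x=-2p$ and, with a choice of the sign of $y$, $y=2p$. Consequently

$$E_1=E_2=\bar\epsilon\equiv4\epsilon/\pi^2.$$

Without $E_2$ the ratio of the eigenvalues would be $-1$ instead of $-2$.

In the next order the fixed point is $y=2p(1-a_1p)$, $x=-2p[1+(a_1-2a_2)p]$. With $a=3a_1-2a_2$, the trace and the determinant with respect to $l$ are

$$2p+2(a-1)p^2\qquad\text{and}\qquad-8p^2[1-(a+2)p].$$

According to (17), they must equal $2p-7p^2/2$ and $-8p^2(1-5p/4)$. Both conditions give $a=-3/4$, which is a consistency check.

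The remaining condition comes from the Bethe ansatz. For $\sqrt\epsilon\ll x\ll1$, Eq. (16) gives $dK/dl=-\bar\epsilon[1+(a_1+3/2)x]$, while (11) and (12) give $dK/dl=-\bar\epsilon(1+3x/4)$. This confirms $\bar\epsilon$ independently and fixes $a_1=a_2=-3/4$.

In terms of $u=x+y$ we now have $du/d\sigma=-uy$. Substitution shows that (16) has the trajectory

$$y=\bar\epsilon\left(\frac1u-\frac34\right).\tag{18}$$

This is the trajectory which comes from weak coupling: at $x\gg\sqrt\epsilon$ deviations from it decay as $\exp(-\int x\,d\sigma)$ during a time of order $1/\epsilon$. Thus the vortex fugacity, which was an unknown input in Ref. [3], is determined by the flow.

At $l\simeq l_*$ the anisotropy switches off $E_1$ and $E_2$. To leading order, the finite width of this threshold shifts $x$ and $y$ by constants times $\epsilon$. The two shifts are related. The invariant line $u=0$, which joins the dilute and dense fixed points at $N<2$, describes loops without crossings. The anisotropy only changes the bond weights of loops with colors $3,\dots,N$ and cannot create crossings. It therefore preserves this line, and the shifts of $x$ and $y$ are opposite.

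Beyond the threshold $I=x^2-y^2$ is conserved, and for $I>0$ it equals $(2-4/K)^2$, with $K$ the fully renormalized stiffness. Opposite shifts change $I$ by a constant times $\epsilon u$. Since $dI/d\sigma\simeq-2\bar\epsilon u$ before the threshold, this is equivalent to a constant shift of $l_*$. We may thus treat the threshold as sharp and use (18):

$$I=u^2-2\bar\epsilon\left(1-\frac34u\right),\qquad u=u(l_*).\tag{19}$$

In this region the dimension of the anisotropy is $1/2-x/4+O(\epsilon)$. A term linear in $y$ is forbidden at $N=2$ by winding-number conservation. Equation (13) becomes

$$\frac{dL}{du}=\frac{3\epsilon}4\,\frac{1-x/3}{uy}=\frac{3\pi^2}{16}\left(1+\frac5{12}u+\frac{\bar\epsilon}{3u}+\dots\right).\tag{20}$$

At fixed $K>2$ the function $L$ has a regular expansion $L_0(K)+\epsilon L_1(K)+\dots$, with $L_0$ given by (14). Matching to it, we obtain

$$L=C(2)+\frac{3\pi^2}{16}\left(u+\frac5{24}u^2\right)+\epsilon\left(\frac14\ln\frac u2+\frac14+k\right)+\dots,\tag{21}$$

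where $k$ is a number independent of $\epsilon$.

The transition corresponds to $I=0$, that is, to $u=u_0(1-3u_0/8)$ with $u_0=\sqrt{8\epsilon}/\pi$. At this point $dI/du=2u_0$ and $dL/du=(3\pi^2/16)(1+7u_0/12)$. Since $s=dI/dL$, we arrive at

$$\boxed{\,C=\ln\frac{2e}\pi+\frac{3\pi}{4\sqrt2}\sqrt\epsilon+\frac\epsilon8\ln\frac{2\epsilon}{\pi^2}+k\epsilon+o(\epsilon)\,}\tag{22}$$

$$\boxed{\,s=\frac{32u_0}{3\pi^2}\left[1-\frac7{12}u_0+o(u_0)\right],\qquad A=\pi^2\sqrt{\frac3{8u_0}}\left[1+\frac7{24}u_0+o(u_0)\right].}\tag{23}$$

Consider now large $N$. It was noted in Ref. [3] that the $1/N$ expansion fails in the critical region. However, this region is described by a weakly coupled theory whose critical point is known, and the expansion is needed only to find its parameters.

We impose the constraint by a Lagrange multiplier and integrate out $\mathbf n_\perp$. At $N=\infty$ these components have the mass $m$ of the isotropic model, while $\boldsymbol\psi=(n_1,n_2)/\sqrt{2\pi t}$ has the squared mass $m^2-r$. The propagator of the multiplier is

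$$D(q)=D_0\frac{\sinh\theta}\theta,\qquad q=2m\sinh\frac\theta2,\qquad D_0=\frac{8\pi m^2}N.$$

Critical fluctuations occur at $q^2\sim D_0\ll m^2$. They are governed by the action density

$$\tfrac12(\nabla\boldsymbol\psi)^2+\tfrac12R\,\boldsymbol\psi^2+\tfrac18D_0(\boldsymbol\psi^2)^2.\tag{24}$$

The omitted terms are of relative order $1/N$, up to logarithms.

The same action describes a dilute Bose gas of mass $M$, coupling $U$ and chemical potential $\mu_B$, with $D_0=4M^2TU$ and $R=-2M\mu_B$. For that gas the simulations of Refs. [20] give

$$\mu_{Bc}=\frac{MTU}\pi\ln\frac{\xi_\mu}{MU},\qquad \frac K2\simeq1+\sqrt{2\kappa'X},\qquad X=\frac{\mu_B-\mu_{Bc}}{MTU},\tag{25}$$

with $\xi_\mu=13.2\pm0.4$ and $\kappa'=0.61\pm0.01$.

To match the two theories we calculate the inverse propagator $P$ of $\boldsymbol\psi$ at zero momentum to first order in $D_0$. In the loop we use an auxiliary mass $\lambda$ with $D_0\ll\lambda^2\ll m^2$. For the gas $P=2M(2Un-\mu_B)$ with $n=(MT/2\pi)\ln(2MT/\lambda^2)$. At the transition this gives

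$$P=\frac{D_0}{2\pi}\ln\frac{D_0}{2\xi_\mu\lambda^2}.\tag{26}$$

For the model (2) we subtract the corresponding expression for the pole mass $m$ of the isotropic model at the same $t$:

$$P=m^2-r+\frac{D_0}{4\pi}\ln\frac{m^2}{\lambda^2}+\int\frac{d^2q}{(2\pi)^2}D(q)\left[\frac1{q^2+\lambda^2}-\frac1{q\sqrt{q^2+4m^2}}\right].\tag{27}$$

The logarithm is the shift of the saddle point caused by the two light components. The integral is the difference of the exchange self-energies, the isotropic one being taken on the mass shell and averaged over angles. It equals

$$\frac{D_0}{4\pi}\int_{\lambda/m}^{\theta_\Lambda}\frac{d\theta}\theta\left(1+e^{-\theta}\right)=\frac{D_0}{4\pi}\left(\ln\frac{m^2\theta_\Lambda}{\lambda^2}-\gamma_E\right),$$

where $\gamma_E$ is Euler's constant and $\theta_\Lambda=2/Nt\gg1$ by the $N=\infty$ gap equation. Equating (26) and (27), we see that $\lambda$ cancels:

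$$\frac{r_c}{m^2}=1+\frac4N\ln\frac{N\xi_\mu}{4\pi}+\frac2N\left(\ln\frac2{Nt}-\gamma_E\right).\tag{28}$$

The exact mass gap at small $t$ is [12]

$$m=\frac{(8/e)^{1/\epsilon}}{\Gamma(1+1/\epsilon)}\,\mu\,(\epsilon t)^{-1/\epsilon}e^{-1/\epsilon t}.$$

For large $N$ it gives $\epsilon\ln(m/\mu)=\ln(8/eNt)+\gamma_E-1/t$. When this and (28) are substituted into (4), the terms $\ln t$, $\ln N$ and $\gamma_E$ all cancel. Further, $X=2(r-r_c)/D_0=(L-C)/2\pi$, so that (25) gives $s(\infty)=4\kappa'/\pi$. Thus

$$\boxed{\,C(\infty)=2\ln\frac{\xi_\mu}\pi-1=1.87\pm0.06,\qquad A(\infty)=\frac{\pi^{3/2}}{\sqrt{\kappa'}}=7.13\pm0.06.}\tag{29}$$

The passage to $N=3$ has no small parameter, so we estimate $C$ in two different ways.

The first uses (22) and an estimate of $k$. Expanding (19) and (21) in $\epsilon$ at fixed $g=1-2/K$, we find

$$L_1=\frac3{8g}+\frac14\ln g+k+o(1),\qquad g\to0.$$

By (7), both $L_1$ and $dL_1/dg$ vanish at $g=1$. If the nonsingular part of $L_1$ is approximated by a constant, the first condition gives $k=-3/8$. If it is approximated by a linear function, the two conditions give $k=-1/2$. Equation (22) then yields $C(3)=1.64$ and $1.51$, respectively.

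The second way does not involve $k$. It joins the first two terms of (22) to the large-$N$ value:

$$C=C(2)+\left[\frac{32}{9\pi^2\epsilon}+\frac1{[C(\infty)-C(2)]^2}\right]^{-1/2}.$$

This gives $C(3)=1.58$.

For the amplitude, Eq. (23) gives $A(3)=8.0$. Alternatively, we use the two-point approximant

$$s=\frac{32u_0}{3\pi^2}\,\frac{1+c_1u_0}{1+c_2u_0+c_1c_2u_0^2},\qquad c_2=\frac{32}{3\pi^2s(\infty)},\quad c_1=c_2-\frac7{12},$$

which reproduces (23) and (29) and has no $N^{-1/2}$ correction. It gives $A(3)=8.6$. We adopt

$$C(3)=1.5\pm0.15,\qquad A(3)=8.3\pm0.5.\tag{30}$$

The errors reflect the spread of the approximants and are not bounds.

A weak interlayer exchange $\alpha J$ produces magnetic order at a temperature $t_c>t_{KT}$. For $N=3$ the vector and the tensor acquire the factors $t$ and $t^3$ on the way to the crossover scale. The dimensionless interlayer coupling at that scale is therefore of order $\alpha/rt$. It then grows with the KT eigenvalue $7/4$, and ordering occurs when it reaches unity at the scale $\xi$. To leading order in $1/\ln(rt_c/\alpha)$,

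$$L(t_c)=C-\frac{(7A/8)^2}{\ln^2(rt_c/\alpha)}.\tag{31}$$

This is the law of Refs. [2,3], with its coefficient now given by (30). The factor $7/8$ appears because Ref. [3] used the eigenvalue 2. For K$_2$CuF$_4$ the logarithm in (31) is only about 2.5, so the asymptotic law does not apply there. The fitted value $A\simeq3.5$ should accordingly be regarded as an effective parameter.

Finally, we compare the results with published data. For the quantum AF the $\overline{\rm MS}$ coupling at $\mu=T/c$ is known to the next order: $1/t_{\overline{\rm MS}}=1/t-3t/4$ with $t=T/2\pi\rho_s$ [21]. The anisotropy has no one-loop correction at this scale, since the thermal and $\overline{\rm MS}$ values of $\langle n_3^2\rangle$ coincide. The condition $L=C$ becomes

$$\frac1{t_{KT}}=\ln\frac{T_{KT}}\Delta+2\ln\frac1{t_{KT}}+C+2t_{KT}.\tag{32}$$

For $S=1/2$ we use the ground-state parameters $\rho_s=0.181|J|$ [22] and $\Delta\simeq1.25|J|\,|1-\eta^2|^{1/2}$. The last coefficient is known to a few percent on the easy-axis side [23], and to leading order it is the same for both signs of the anisotropy. The values of $T_{KT}/|J|$ are as follows.

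| $1-\eta$ | Eq. (1), fitted $C=0.9$ | Eq. (32), fitted $C=0.9$ | Eq. (32), $C$ from (30) | Quantum Monte Carlo [6] |
|---|---|---|---|---|
| 0.02 | 0.30 | 0.26 | 0.226(8) | 0.229(5) |
| 0.001 | 0.20 | 0.19 | 0.169(4) | 0.175(10) |

The quoted theoretical errors come from $C$ alone. The omitted $O(t^2)$ terms may add a few percent.

For real compounds we take the parameters listed in Ref. [3], identifying its $1-\eta$ with $r$. Equation (1) with $C=1.5$ gives $4.8$ K for K$_2$CuF$_4$ and $16$ K for the stage-2 NiCl$_2$ graphite compound. Equation (32) gives $25$ K for BaNi$_2$(PO$_4$)$_2$. The experimental values are $5.5$ K, $18$–$20$ K and $23$ K. The accuracy is thus 10–20%, with no transition temperature used as input. The $O(t)$ term for the ferromagnets and the dipolar interaction have been neglected here.

To conclude, we have calculated the constants which the two-loop theory of easy-plane magnets leaves open. Near $N=2$, Eqs. (11) and (18) describe the RG trajectory from the spin-wave regime to the KT point, including the vortex fugacity. At large $N$ the critical region reduces to that of the dilute Bose gas. The results (22), (23) and (29) are asymptotically exact, apart from the coefficient $k$, which was only estimated. The $N=3$ values (30) rest on interpolation. The value of $C$ is supported by the quantum Monte Carlo data, while that of $A$ remains to be tested.
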